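\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\M}{\mathscr M}
\newcommand{\RR}{\mathscr R}
\newcommand{\X}{\mathscr X}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nor}{\mathrm{Nor}}
\newcommand{\atom}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Catalan simplicial set and the Fibonacci axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A strip of length $d$ can be tiled by squares and dominoes in $F_{d+1}$
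ways, where $F_1,F_2,\ldots=1,1,2,3,5,8,\ldots$ are the Fibonacci
numbers. Two of these numbers also occur in categorical algebra: a monoid
has three axioms, and a skew-monoidal category~\cite{Szl} has five. The
latter is a category with a tensor product, a unit, and constraints
$\alpha$, $\lambda$, $\rho$ which need not be invertible. When they are
invertible, two of the five axioms imply the rest~\cite{Kelly}; in
general, none can be dropped~\cite{And}.

Buckley, Garner, Lack and Street~\cite{BGLS} derived both lists from a
single object, the Catalan simplicial set $\CC$. Their main theorem
identifies skew-monoidal categories with maps from $\CC$ to the lax nerve
of $\mathrm{Cat}$. The two lists come from the non-degenerate simplices of
dimensions $3$ and $4$; there are four and nine of these, and the surplus
is removed by inspection. They expected the higher dimensions of $\CC$ to
govern all higher monoidal and skew-monoidal structure.

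This paper has two objectives: to extend their theorem to every dimension,
with no constraint assumed invertible, and to show that the resulting
axioms are optimal. We define a \emph{skew monad} in a higher category by
explicit pasting diagrams, without reference to $\CC$. A
\emph{skew-monoidal $n$-category} is a skew monad in the one-object
$(n+2)$-category whose $1$-cells are $n$-categories. Certain simplices of
$\CC$ can be tiled by two basic simplices, which play the parts of square
and domino, and we call a map out of $\CC$ \emph{normal} if it sends all
the others to identity cells (in the weak case, to invertible cells). We
prove the following.
\begin{enumerate}[(a)]
\item For every strict $\omega$-category or $(\infty,\infty)$-category
$\X$, normal maps from $\CC$ to the nerve of $\X$ are equivalent to skew
monads in $\X$. These consist of $F_{d+1}$ freely chosen cells in each
dimension $d$ (Theorem~\ref{thm:main} and Proposition~\ref{prop:cells}).
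\item Every map is normal when $\X$ is a $3$-category or an
$(\infty,3)$-category. This range is exact: no simplicial set at all
classifies skew monads in strict $4$-categories
(Proposition~\ref{prop:sharp}).
\item For every $n\geqslant0$, the $F_{n+4}$ axioms for a skew-monoidal
$n$-category are independent (Theorem~\ref{thm:indep} and
Corollary~\ref{cor:models}).
\item Any equivalent set of equations on the same data has at least
$F_{n+4}-\lfloor (n+3)^2/4\rfloor-3$ members
(Corollary~\ref{cor:bound}).
\end{enumerate}
So the $4,9,21,51,\ldots$ conditions read off from $\CC$ reduce to
$3,5,8,13,\ldots$ independent ones. By~(d), no reformulation does
asymptotically better, although we do not determine the exact minimum over
all reformulations.

The closest earlier work is Buckley's sequel~\cite{Buc}. He extended the
classification to skew monoidales in a monoidal bicategory, found that
unwanted data appear one dimension higher, and defined skew-monoidal
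bicategories by requiring certain simplices to be sent to trivial cells.
Normality carries that idea to all dimensions, and~(b) shows that some
such condition is unavoidable. Gagna~\cite{Gag} uses conditions of the
same kind to characterise normalised oplax $3$-functors simplicially. In
another direction, Greenspan~\cite{Gre} classified further structures on
ordinary categories by varying the nerve. The case $n=1$ of~(c) is due to
Andrianopoulos~\cite{And}.

We end with a note on where the methods come from. Our pasting diagrams
are an oriented form of the bar construction, and~(a) is modelled on its
comparison with the simplicial classifying space~\cite{EM}. Cells indexed
by the same words occur, without orientations, in homotopy unital
$A_\infty$-algebras~\cite{FOOO} and the unital associahedra~\cite{MT}. We
cancel the surplus simplices by a collapsing scheme in the sense of
Brown~\cite{Bro}, using the admissible horns of Street~\cite{Str} and
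Verity~\cite{Ver}. The passage to weak categories rests on Campion's
pasting theorem~\cite{Cam}.

\section{Tiled simplices}

In this section we single out a Fibonacci family of simplices of $\CC$,
and show that the other non-degenerate simplices can be adjoined in pairs
by filling horns. We use the description of $\CC$ in~\cite{BGLS} as the
monoidal nerve of the poset $0\leqslant1$ under disjunction.

\begin{definition}
An $n$-simplex $x$ of $\CC$ is a family of labels $x_{jk}\in\{0,1\}$, for
$0\leqslant j\leqslant k\leqslant n$, with $x_{jj}=0$ and
$x_{jk}\vee x_{kl}\leqslant x_{jl}$. Simplicial operators act by
reindexing. We write $j\sim k$ when $x_{jk}=0$.
\end{definition}

Let $c$ be the edge with label $1$, and $i$ the triangle with
$x_{01}=x_{12}=0$ and $x_{02}=1$. By a \emph{word} we mean a word $w$ in
$c$ and $i$; its \emph{dimension} $|w|$ counts each $c$ once and each $i$
twice. There are $F_{d+1}$ words of dimension $d$.

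\begin{definition}
An $n$-simplex is \emph{tiled} if there are $0=a_0<\dots<a_l=n$ such that
its restriction to each interval $[a_{s-1},a_s]$ is $c$ or $i$.
\end{definition}

A tiling is unique, since the edges $(j,j+1)$ with label $0$ must be
paired off from the left. So each tiled simplex has a word. Degenerate
simplices are not tiled, because $c$ and $i$ are non-degenerate.

We next recall, in a convenient form, the enumeration of simplices by
Motzkin paths from~\cite{BGLS}. Given $x\in\CC_n$, list the maximal
intervals $[j,k]$ with $j\sim k$ from left to right as $J_1,\dots,J_r$.
The vertex $j$ lies in $J_s$ for $s$ in some range
$p_j\leqslant s\leqslant q_j$, and for $j\leqslant k$ we have
\begin{equation}\label{eq:path}
j\sim k\iff p_k\leqslant q_j .
\end{equation}
The left endpoints of the $J_s$ are distinct, as are the right endpoints.
So the points $(p_j,q_j)$ form a path from $(1,1)$ to $(r,r)$ with steps
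$(0,0)$, $U=(0,1)$, $D=(1,0)$ and $C=(1,1)$, whose \emph{height}
$h_j=q_j-p_j$ is non-negative. Conversely, each such path comes from the
unique simplex defined by~\eqref{eq:path}. The simplex is non-degenerate
just when the step $(0,0)$ does not occur. A \emph{peak} is the middle
vertex of a factor $UD$, and a \emph{valley} that of a factor $DU$.

For a word $w$, let $x_w$ be the simplex whose path is obtained by writing
$C$ for $c$ and $UD$ for $i$. It is tiled, with word $w$. Any other
non-degenerate path has a longest initial part of this form, after which
it continues with either $U^aC$ or $U^aUD$, for some $a\geqslant1$. We
call the simplex \emph{lower} in the first case and \emph{upper} in the
second. Deleting the indicated peak gives a bijection from upper
$(n+1)$-simplices to lower $n$-simplices.

Let $Y_n\subset\CC$ be generated by all simplices of dimension at most $n$
and the upper simplices of dimension $n+1$, with $Y_{-1}=\emptyset$. Let
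$Y_n'$ be obtained from $Y_{n-1}$ by adjoining the $x_w$ with $|w|=n$.
Call a face of a simplex \emph{$k$-central} if it contains the vertices
$k-1$, $k$ and $k+1$.

\begin{proposition}\label{prop:horns}
One obtains $Y_n$ from $Y_n'$ by successive pushouts of inner horn
inclusions $\Lambda^{n+1}_k\to\Delta^{n+1}$. In each of these, no
$k$-central face of the new simplex, including the simplex itself, is
tiled.
\end{proposition}

\begin{proof}
Order the lower $n$-simplices by increasing $r$, and then by decreasing
total height $\sum h_j$, breaking ties arbitrarily. Let $x$ be upper, with
indicated peak $k$. For the first claim we must show that any lower face
$d_jx$ with $j\ne k$ precedes $d_kx$.

Taking a face cannot increase $r$, and $d_kx$ has the same $r$ as $x$. So
suppose that $d_jx$ has the same $r$ too. Its path is then that of $x$
with one point removed, whence $j$ is a peak or a valley. If $j$ is a
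peak, or if $j>k+1$, then $d_jx$ is again upper. Otherwise $j$ is a valley
with $j\leqslant k+1$. Then $h_j<h_k$, so that $d_jx$ has greater total
height than $d_kx$, as required.

For the second claim, $h_k\geqslant2$ gives $k-1\sim k+1$. In a tiling of
a $k$-central face, the edge $(k-1,k)$ would lie in a tile $i$, which
therefore cannot be $(k-1,k,k+1)$. So it is some $(a,k-1,k)$, with
$a\sim k-1$ and $a\not\sim k$. This is impossible, since $p_{k-1}=p_k$.
\end{proof}

\section{Skew monads}

We now describe the structure to be classified. In this section and the
next, ``$\omega$-category'' may be read in either of two ways. In the
\emph{strict} reading, spaces are sets and a cell is \emph{thin} if it is
an identity. In the \emph{weak} reading, an $\omega$-category is an
$(\infty,\infty)$-category (a complete Segal $\Theta$-space), colimits are
homotopy colimits, and a cell is thin if it is equivalent to an identity,
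that is, invertible.

We begin by recalling Steiner's theory~\cite{Ste}. Let $K$ be an augmented
chain complex with a finite basis. Write
$\partial y=\partial^0y-\partial^1y$, where the two terms are non-negative
with disjoint supports. For a basis element $b$ of dimension $n$ and
$\eps\in\{0,1\}$, put $\atom b^\eps_n=b$ and
$\atom b^\eps_{q-1}=\partial^\eps\atom b^\eps_q$. We call $K$ a
\emph{Steiner complex} if each $\atom b^\eps_0$ has augmentation $1$, and
the basis can be ordered so that each $b$ follows the terms of
$\partial^0b$ and precedes those of $\partial^1b$.

The strict $\omega$-category $\nu K$ has as $n$-cells the tables
$(y^0_q,y^1_q)_{q\leqslant n}$ of non-negative chains such that
$y^0_n=y^1_n$, each $y^\eps_0$ has augmentation $1$, and
$\partial y^\eps_q=y^0_{q-1}-y^1_{q-1}$. We write $[y]$ for the top chain
$y^0_n$, and take $\eps=0$ to be the source; this reverses Steiner's
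orientation, so as to give monads rather than comonads. The composite
$\ast_q$ along a $q$-cell adds the entries of dimension greater than $q$.
The cells $\atom b$ are the \emph{atoms}. Non-negative augmented chain
maps induce functors. We use two facts about a Steiner complex $K$.
\begin{enumerate}[(S1)]
\item If $K\setminus b$ is a subcomplex omitting one basis element $b$,
then $\nu K$ is obtained from $\nu(K\setminus b)$ by freely attaching the
cell $\atom b$ along its boundary. This is~\cite[Theorem~6.1]{Ste} in the
strict reading, and~\cite[Theorems~B and~C]{Cam} in the weak one.
\item An $n$-cell with top chain $b_1+\dots+b_r$ is a
$\ast_{n-1}$-composite of whiskerings of the $\atom{b_s}$, and is an
identity if $r=0$. Here a \emph{whiskering} is obtained by the operations
$y\mapsto z_q\ast_{q-1}y\ast_{q-1}z'_q$ for $q=1,\dots,n-1$ in turn, where
$z_q$ and $z'_q$ are $q$-cells. This decomposition holds in any free
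strict $\omega$-category~\cite{Poly}.
\end{enumerate}

Given a subset $A$ of a finite linear order, say that an element outside
$A$ is \emph{$\eps$-placed} if the number of elements of $A$ before it is
congruent to $\eps$ modulo $2$. The normalised chains on $\Delta^n$ form a
Steiner complex, whose top atom has entries
\begin{equation}\label{eq:gale}
\atom{\Delta^n}^\eps_q=\sum\{A\subset[n]: |A|=q+1,\
\text{all omitted vertices are $\eps$-placed}\}.
\end{equation}
The $\omega$-categories $\nu\Delta^n$ are the orientals~\cite{Str,Ste}.
Our pasting diagrams generalise them.

\begin{definition}
A \emph{shape} is a list $\mathbf m=(m_1,\dots,m_k)$ of natural numbers,
with $k\geqslant0$. We picture it as a string of $k+1$ bars, with $m_j$
stars in the $j$th \emph{segment} between consecutive bars. A \emph{face}
is obtained by replacing some stars by the digits $0$ or $1$, erasing some
but not all bars, and discarding whatever lies outside the remaining bars;
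positions in the original string are remembered. Bars and stars are the
\emph{active} letters, and a face with $n+1$ of them has dimension $n$.

The \emph{bar complex} $B(\mathbf m)$ has the faces as basis, and
$\partial=\sum_{p=0}^n(-1)^p\partial_p$, where $\partial_p$ acts on the
$p$th active letter. It replaces a star by the difference $1-0$. It erases
a bar, the result being zero if this causes a star to be discarded. Each
vertex has augmentation $1$.
\end{definition}

Up to a shift in degree, the augmented complex $B(\mathbf m)$ is a
quotient of a tensor product of complexes, with a factor
$(\text{bar}\mapsto\text{blank})$ for each bar and a factor
$J=(\text{star}\mapsto1-0)$ for each star. It is also the normalised bar
construction of the differential graded category freely generated by
complexes $J^{\otimes m_j}$ of arrows from $j-1$ to $j$.

\begin{lemma}\label{lem:atoms}
$B(\mathbf m)$ is a Steiner complex. The chain $\atom b^\eps_q$ has one
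term for each set $A$ of $q+1$ active letters of $b$ which begins and ends
with a bar, and for which all omitted bars are $\eps$-placed. This term is
obtained by erasing the omitted bars, and replacing each omitted star by
$1$ if it is $\eps$-placed and by $0$ if not.
\end{lemma}

\begin{proof}
Let $y^\eps_q$ be the stated sum. It is the image of the sum in the tensor
product defined without the condition on the ends of $A$. There, for a
string $\ell s$ with active first letter $\ell$, we have
\[
y^\eps_q(\ell s)=\ell\otimes y^{1-\eps}_{q-1}(s)
+\partial^\eps\ell\otimes y^\eps_q(s),
\]
and induction on length gives $\partial y^\eps_q=y^0_{q-1}-y^1_{q-1}$. For
$q<\dim b$, a term determines $A$. It also determines $\eps$: by the
position of an omitted bar if there is one, and otherwise by the digit
replacing an omitted star. So $y^0_q$ and $y^1_q$ have disjoint supports,
and $y=\atom b$. For $q=0$ there is a single term, the last bar if
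$\eps=0$ and the first if $\eps=1$.

To order the faces, write blanks before the first bar and in place of
erased bars, and write a full stop after the last bar. Compare two faces
at their first difference, using the order
\[
\text{stop}<\text{blank}<\text{bar}<1<\text{star}<0
\]
if evenly many active letters come before it, and the opposite order
otherwise. Each term of $\partial_pb$ first differs from $b$ after exactly
$p$ active letters, and so it precedes $b$ just when its sign in
$\partial b$ is positive.
\end{proof}

A \emph{cube map} is a cartesian product of monotone functions
$\{0,1\}^a\to\{0,1\}$, with $a\geqslant0$, and of projections
$\{0,1\}\to\{0,1\}^0$. A \emph{morphism of shapes}
$\mathbf m\to\mathbf m'$ is an order-preserving map $\phi$ on bars,
together with cube maps $f_j$ from $\{0,1\}^{m_j}$ to the product of the
$\{0,1\}^{m'_l}$ with $\phi(j-1)<l\leqslant\phi(j)$. It carries each face
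to an image face. By functoriality of the normalised bar construction, it
induces a chain map, sending a face to its image if this has the same
dimension, and to zero otherwise.

Each face $b$ is itself a shape, and its inclusion identifies $B(b)$ with
the subcomplex of faces of $b$. A morphism factors through this inclusion,
necessarily uniquely, just when the image of its top face is a face of
$b$. We call a morphism \emph{onto} if that image is the top face.

A \emph{labelled shape} is a list $g=(g_1,\dots,g_k)$ of monotone
functions $g_j\colon\{0,1\}^{m_j}\to\{0,1\}$. These form a category $\RR$,
whose morphisms $g\to g'$ are the morphisms of shapes with
$g_j=(\bigvee_l g'_l)\circ f_j$. In particular, faces inherit labels.

\begin{definition}
Let $\M$ be the colimit of the $\omega$-categories $\nu B(g)$ over
$g\in\RR$. A \emph{skew monad} in an $\omega$-category $\X$ is a functor
$\M\to\X$, that is, a compatible family of diagrams $\nu B(g)\to\X$.
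\end{definition}

Words are labelled shapes: $c$ is the constant $1$ in no variables, and
$i$ is the identity function of one variable. Each $g$ \emph{reduces} to a
word $\bar g$, on deleting the $g_j$ which are constantly $0$, and writing
$c$ for those which are constantly $1$ and $i$ for the rest. There is
exactly one morphism from $g$ onto a word, and its codomain is $\bar g$.
Indeed, $\phi$ must be surjective, so each segment is either collapsed,
forcing $g_j=0$; or sent to $c$, forcing $g_j=1$; or sent onto $i$,
forcing $f_j=g_j$ to be non-constant.

Given $g\to g'$, it follows that $\bar g$ is the reduction of the image of
$g$ in $\bar g'$, so that $|\bar g|\leqslant|\bar g'|$. Let $\RR_d$ be the
full subcategory where $|\bar g|\leqslant d$, and $\M_d$ the colimit over
it.

\begin{proposition}\label{prop:cells}
$\M$ is the colimit of the $\M_d$, and $\M_d$ is obtained from $\M_{d-1}$
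by freely attaching one $d$-cell for each word $w$ of dimension $d$,
namely the top atom of $B(w)$.
\end{proposition}

\begin{proof}
The first claim holds because $\RR$ is the union of the $\RR_d$. For the
second, observe that if $K$ is a subcomplex of a bar complex spanned by
faces, then
\begin{equation}\label{eq:faces}
\nu K\simeq\operatorname*{colim}_{b\in K}\nu B(b),
\end{equation}
the colimit being over the poset of faces. Indeed, by induction and~(S1),
adjoining a maximal face $b$ changes both sides by a pushout of
$\nu(B(b)\setminus b)\to\nu B(b)$.

Let $\RR'$ be the full subcategory on $\RR_{d-1}$ and the words of
dimension $d$. An object with $|\bar g|=d$ has exactly one morphism to an
object of $\RR'$. Thus $\RR'$ is reflective, and so cofinal, in $\RR_d$;
moreover, its nerve is obtained from that of $\RR_{d-1}$ by attaching a
cone on each $\RR_{d-1}/w$. Hence $\M_d$ is obtained from $\M_{d-1}$ by
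pushing out the maps
\[
\operatorname*{colim}_{g\in\RR_{d-1}/w}\nu B(g)\longrightarrow\nu B(w).
\]
Taking images reflects $\RR_{d-1}/w$ onto the poset of proper faces of
$w$. The result now follows from~\eqref{eq:faces} and~(S1).
\end{proof}

To compute with these cells, let $W$ be the normalised bar complex of the
algebra $J$, with product induced by disjunction. Its basis is the set of
words. The labels of $g$ give a chain map $\pi\colon B(g)\to W$, which
sends a face $b$ to $\bar b$ if $|\bar b|=\dim b$, and to zero otherwise.
In the first case $\atom b$ maps to the generator $\bar b$ of $\M$. In the
second we call $b$ \emph{null}; then $\atom b$ becomes an identity in
$\nu B(\bar b)$, and so is thin in $\M_{|\bar b|}$.

The active letters of a word $w$ correspond to the vertices of $x_w$, with
stars corresponding to peaks. Call a set $A$ of them \emph{$\eps$-clean}
if all omitted letters are $\eps$-placed, and each star in $A$ has both
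its neighbours in $A$. Such a set spells a word, with an $i$ for each
segment containing a star and a $c$ for each other segment.

\begin{lemma}\label{lem:clean}
The chain $\pi\atom w^\eps_q$ is the sum of the words spelt by the
$\eps$-clean sets of size $q+1$.
\end{lemma}

\begin{proof}
Each clean set gives a term in Lemma~\ref{lem:atoms} which reduces to the
word it spells. Conversely, let $A$ give a non-null term. If an omitted
star were not $\eps$-placed, both adjacent bars would have to lie in $A$,
and they would enclose a segment with label $0$. If a bar adjacent to a
star of $A$ were omitted, then the segment of that star would also contain
the next letter of $w$ on that side. This letter is either a $c$, or an
$i$ whose star is omitted and $\eps$-placed, or an $i$ whose star is in
$A$. The segment then has constant label $1$ or has two stars. In all of
these cases the term would be null.
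\end{proof}

\begin{example}\label{ex:low}
A skew monad has an object, an endo-$1$-cell $c$, and $2$-cells $cc$ and
$i$, which we write as a tensor product and a unit $I$. With tensor
factors listed from right to left, as in~\cite{BGLS}, the $3$-cells $ccc$,
$ci$ and $ic$ are
\[
\alpha\colon(AB)C\to A(BC),\qquad\lambda\colon IA\to A,\qquad
\rho\colon A\to AI .
\]
The five $4$-cells are
\begin{gather*}
cccc\colon(1\alpha)\,\alpha\,(\alpha1)\Rightarrow\alpha\,\alpha,\qquad
cic\colon(1\lambda)\,\alpha\,(\rho1)\Rightarrow1,\\
cci\colon\lambda1\Rightarrow\lambda\,\alpha,\qquad
icc\colon1\rho\Rightarrow\alpha\,\rho,\qquad
ii\colon1_I\Rightarrow\lambda\,\rho .
\end{gather*}
In a strict $(d-1)$-category the cells of dimension $d$ become $F_{d+1}$
axioms, and the higher cells impose nothing. So a skew monad in a
$2$-category is a monad, and a skew-monoidal $1$-category is a
skew-monoidal category in the usual sense.
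\end{example}

\section{The classifying property}

The purpose of this section is to compare skew monads with maps out of
$\CC$. The \emph{nerve} of an $\omega$-category $\X$ is given by
$(\mathrm N\X)_n=\Map(\nu\Delta^n,\X)$. A map from a simplicial set $Y$ to
$\mathrm N\X$ is thus a functor $\mathrm LY\to\X$, where $\mathrm LY$ is
the colimit of the orientals over the simplices of $Y$. By~(S1), we have
$\mathrm LY\simeq\nu Y$ for $Y\subset\Delta^n$, and in general
$\mathrm LY$ has one freely attached cell for each non-degenerate simplex.

\begin{definition}
For $Y\subset\CC$, a map $Y\to\mathrm N\X$ is \emph{normal} if it sends
the top atom of each untiled simplex to a thin cell. We write
$\Nor(Y,\X)$ for the space of normal maps.
\end{definition}

We need two lemmas. The first lets us exchange an atom for a composite
which differs from it only by thin cells.

\begin{lemma}\label{lem:whisker}
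Let $K$ be a Steiner complex of dimension $n$, and $\pi$ a non-negative
chain map from $K$ to a complex with a basis. Call a basis element null if
$\pi$ kills it. Let $b$ be a non-null basis element of dimension $n$, and
$y$ an $n$-cell such that $[y]$ is the sum of $b$ and some null elements,
and $\pi y^0_q=\pi\atom b^0_q$ for $q<n$. Suppose that
$f\colon\nu(K\setminus b)\to\X$ makes the null atoms thin. Then evaluation
at $y$ is an equivalence from the space of extensions of $f$ to $\nu K$,
to the space of $n$-cells whose boundary is the image under $f$ of that of
$y$.
\end{lemma}

\begin{proof}
By~(S2), $y$ is obtained from $\atom b$ by composing on both sides with
$q$-cells $z_q,z'_q$ of $\nu(K\setminus b)$, for $q=1,\dots,n$ in turn,
where $\pi[z_n]=\pi[z'_n]=0$. Let $q<n$. If $\pi$ kills $[z_p]$ and
$[z'_p]$ for all $p>q$, then it kills their boundaries, and so
\[
\pi y^0_q=\pi[z_q]+\pi\atom b^0_q+\pi[z'_q].
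\]
By non-negativity, $\pi$ kills $[z_q]$ and $[z'_q]$ as well. Thus all
these top chains are sums of null elements, and~(S2) shows that each
$f(z_q)$ and $f(z'_q)$ is thin. By~(S1), an extension of $f$ is a choice
of image for $\atom b$; and composing with a thin cell is an equivalence
between spaces of cells with given boundary.
\end{proof}

The second lemma is the filling property for admissible horns, well known
in the strict case~\cite{Ver}. We give a proof valid in both readings.

\begin{lemma}\label{lem:fill}
Let $0<k<n$, and let $f\colon\nu\Lambda^n_k\to\X$ make the $k$-central
atoms thin. The space of extensions of $f$ to $\nu\Delta^n$ which make the
top atom thin is contractible.
\end{lemma}

\begin{proof}
There is a chain endomorphism $\pi$ of $\Delta^n$ which kills the
$k$-central faces, acts by
\[
[\sigma,k-1,k+1,\tau]\mapsto[\sigma,k-1,k,\tau]+[\sigma,k,k+1,\tau],
\]
and fixes all other faces. Let $b$ be the face omitting $k$. Of the source
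and target of the top atom, let $y$ be the one containing $b$, and $y'$
the other. The remaining terms of $[y]$ are $k$-central.

For $q<n-1$, compare the non-central terms $A$ of
$y^0_q=\atom{\Delta^n}^0_q$ with the terms of $\atom b^0_q$,
using~\eqref{eq:gale}. If $A$ has oddly many elements below $k-1$, its
possible intersections with $\{k-1,k,k+1\}$ are $\{k-1\}$ and
$\{k-1,k+1\}$ in both cases. If it has evenly many, they are $\emptyset$,
$\{k+1\}$, $\{k-1,k\}$, $\{k,k+1\}$ in the first case, and $\emptyset$,
$\{k+1\}$, $\{k-1,k+1\}$ in the second. Hence
$\pi y^0_q=\pi\atom b^0_q$.

By Lemma~\ref{lem:whisker}, an extension of $f$ to $\nu\partial\Delta^n$
amounts to a cell parallel to $f(y')$. A thin image for the top atom
amounts to a path from this cell to $f(y')$. The space of such pairs is
contractible.
\end{proof}

We now construct a normal map $\CC\to\mathrm N\M$. Let
$Q_n\subset B(1,\dots,1)$, with $n$ entries, be the subcomplex of faces in
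which every bar but the last is immediately followed by $0$. Pairing each
bar position with the star position after it, we regard a face of $Q_n$ as
a string of bars, stars and digits indexed by an interval of $[n]$,
beginning and ending with a bar. Erasing an inner bar now leaves a $0$.

An order-preserving map $\phi\colon[n]\to[n']$ sends a string on $[p,q]$
to the string on $[\phi p,\phi q]$ whose letter at $s$ is the least of the
letters at $\phi^{-1}(s)$, in the order
$\text{bar}<0<\text{star}<1$; the empty minimum is $1$. This is the image
under a morphism of shapes whose cube maps take minima of coordinates. In
this way the $Q_n$ form a cosimplicial complex.

Define $\theta\colon\Delta^n\to Q_n$ on chains by sending
$[a_0,\dots,a_l]$ to the sum of all strings with bars at $a_0$ and $a_l$,
a bar or a star at each other $a_s$, and $1$ elsewhere. This is a chain
map. At an inner $a_s$, the boundaries of the bar and the star add up to
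$0+(1-0)=1$; and erasing an outer bar gives zero unless the adjacent
active letter is a bar. It is also natural in $[n]$: if $\phi$ is
injective on the $a_s$ then it sends each string to the corresponding one,
and otherwise it lowers the dimension of every string.

A simplex $x\in\CC_n$ labels the faces of $Q_n$ as follows. Given digits
for a segment from $p$ to $q$, take the path from $p$ to $q$ through the
vertices with digit $0$, and form the disjunction of the labels in $x$ of
its edges. This is monotone in the digits, and compatible with faces and
with simplicial operators. We thus have a functor to $\RR$ from the
category of pairs consisting of a simplex of $\CC$ and a face of the
corresponding $Q_n$. By~\eqref{eq:faces} it gives a cocone of functors
$\nu Q_n\to\M$, and composing with $\theta$ gives
\[
u\colon\mathrm L\CC\longrightarrow\M .
\]

The terms of $\theta[0,\dots,n]$ are all the $n$-dimensional faces of
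$Q_n$, and such a face is non-null just when its bars tile $x$. So $u$ is
normal, by~(S2). Furthermore, the faces of $Q_n$ lie in $\RR_n$, and lie
in $\RR_{n-1}$ if $x$ is untiled. Hence the construction restricts to give
normal maps $u_n\colon\mathrm LY_n\to\M_n$.

\begin{theorem}\label{thm:main}
For every strict $\omega$-category or $(\infty,\infty)$-category $\X$,
composition with $u$ is an equivalence
\[
\Map(\M,\X)\simeq\Nor(\CC,\X)
\]
between skew monads in $\X$ and normal maps $\CC\to\mathrm N\X$.
\end{theorem}

\begin{proof}
It suffices to show that each $u_n$ induces an equivalence
$\Map(\M_n,\X)\to\Nor(Y_n,\X)$. We argue by induction, the case $n=-1$
being trivial.

Let $|w|=n$, and label $Q_n$ by $x_w$. Its only non-null face of dimension
$n$ is, as a labelled shape, the word $w$. We claim that
Lemma~\ref{lem:whisker} applies to this face and the cell
$y=\theta\atom{\Delta^n}$. The chain $\pi y^0_q$ is the sum of the words
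of those terms $A$ of $\atom{\Delta^n}^0_q$ which are tiled faces of
$x_w$. By Lemma~\ref{lem:clean}, we must show that these are exactly the
$0$-clean sets, with the same words.

In $x_w$, two distinct vertices are related by $\sim$ just when they are a
peak and one of its neighbours, or two peaks at distance $2$. It follows
that a clean set is tiled by the word it spells, and also that the middle
vertex of any face equal to $i$ is a peak. Conversely, let $A$ be a tiled
term and $p\in A$ a peak. Some neighbour of $p$ lies in $A$, since
otherwise the two could not both be $0$-placed. The edge joining it to $p$
has label $0$, so lies in a tile $i$, whose middle vertex must be $p$.
Thus every peak in $A$ is the middle of a tile. The ends of that tile are
then not peaks, and so are the two neighbours. Hence $A$ is clean, which
proves the claim.

Now consider the composite
\[
\Map(\M_n,\X)\longrightarrow\Nor(Y_n,\X)\longrightarrow\Nor(Y'_n,\X),
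\]
which lies over the equivalence induced by $u_{n-1}$. By
Proposition~\ref{prop:cells}, its map on fibres is a product, over the
words of dimension $n$, of the evaluation maps of
Lemma~\ref{lem:whisker}. So the composite is an equivalence, and in
particular the second map has non-empty fibres. By
Proposition~\ref{prop:horns} and Lemma~\ref{lem:fill}, each of these
fibres is a union of components of a contractible space. Thus the second
map is an equivalence, and so is the first.
\end{proof}

We finish this section by determining when normality can be dropped. The
first part below, applied to $\mathrm{Cat}$, recovers the main theorem
of~\cite{BGLS}.

\begin{proposition}\label{prop:sharp}
If all cells of $\X$ above dimension $3$ are thin, then every map
$\CC\to\mathrm N\X$ is normal. On the other hand, there is no simplicial
set $Y$ for which maps $Y\to\mathrm N\X$ correspond to skew monads,
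naturally in the strict $4$-category $\X$.
\end{proposition}

\begin{proof}
The only untiled non-degenerate simplex of dimension at most $3$ is $UCD$,
whose upper partner is $UUDD$. So any map $f$ is normal on $Y'_3$. By the
proof above, this restriction has a normal extension to $Y_3$. Since $f$
makes $UUDD$ thin, Lemma~\ref{lem:fill} shows that the extension agrees
with $f$. So $f$ makes $UCD$ thin, and is normal.

Suppose that $Y$ is as in the second part. Then $\mathrm LY$ and $\M$ have
isomorphic reflections into strict $4$-categories. This reflection does
not change the cells of dimension at most $3$, and the generators of a
free strict $\omega$-category are unique, being its indecomposable
cells~\cite[Proposition~2.4]{AGOR}. So $Y$ has the same $2$-skeleton as
$\CC$, and has three non-degenerate $3$-simplices, with the boundaries of
$\alpha$, $\lambda$ and $\rho$.

Since $\CC$ is $2$-coskeletal, we obtain a map $Y\to\CC$ which is
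injective in dimensions at most $3$ and misses $UCD$. The only
non-degenerate $4$-simplices of $\CC$ without $UCD$ as a face are the
$x_w$ for $w=cccc,cic,cci,icc$; these are A1--A4 in the list
of~\cite{BGLS}. So in $3$-categories these four axioms would imply the
fifth. This contradicts~\cite{And}, or Theorem~\ref{thm:indep} below.
\end{proof}

\section{Independence of the axioms}

We now show that no further cancellation is possible. From here on all
categories are strict. Fix $d\geqslant3$. Each word $w$ of dimension $d$
gives an \emph{axiom}, equating its source and target in the free
$(d-1)$-category $\M_{d-1}$. We call these two cells the \emph{sides} of
$w$.

Write the word $i^{a_0}c\,i^{a_1}c\cdots c\,i^{a_m}$ as the list of
\emph{blocks} $(a_0,\dots,a_m)$, and write $w\pm e_j$ for the result of
raising or lowering $a_j$ by one. The \emph{facets} of a word are the
generators of one dimension less which occur in its sides. By
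Lemma~\ref{lem:clean}, they arise from two operations:
\begin{itemize}
\item \emph{deleting} a block $a_j=0$, which gives a facet in the source
if $j$ is even and in the target if $j$ is odd;
\item \emph{splitting} a block $a_j>0$ into two blocks with sum $a_j-1$,
which gives a facet in the source if $j$ is odd and in the target if $j$
is even.
\end{itemize}
Thus adjacent blocks contribute to the same side just when exactly one of
them is zero.

By the \emph{rim} of $w$ we mean the set of generators of dimension $d-2$
in its $(d-2)$-source. These come from clean sets omitting two letters,
whose positions have opposite parity. Omitting the first or the last two
letters of a non-zero block $j$ gives $w-e_j$, and one of these two sets
is $0$-clean; so the rim contains every such $w-e_j$. Every other member
of the rim is obtained by operating on two blocks which contribute to
opposite sides.

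We shall keep track of blocks by colouring them. Fix a set of colours
$\{0,\dots,m\}$. A \emph{colouring} of the $1$-cell $c^k$ is a
non-decreasing sequence of colours for its $k+1$ vertices. A $2$-cell
transports colourings from its source to its target: the multiplication
forgets a middle colour, and the unit repeats a colour. These operations
obey the monad laws, so $2$-cells joined by a $3$-cell act in the same
way. There is therefore a $(d-1)$-category $\widetilde\M$ whose objects
are the colours, and whose other cells are the cells of $\M_{d-1}$ with a
colouring of their $1$-source.

The projection $\widetilde\M\to\M_{d-1}$ lifts identities and
factorisations uniquely. By~\cite[Theorem~6.11]{Gue}, the domain of such a
functor into a free $\omega$-category is free on the cells lying over
generators. So $\widetilde\M$ is free on the \emph{coloured words}, in
which each block has a colour. Each block of a facet, or of a member of
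the rim, has the colour of the block it came from. To see this, give each
bar of $B(w)$ the colour of its block: edges with label $0$ join bars of
equal colour, and the resulting colourings are respected by transport.

\begin{theorem}\label{thm:indep}
For every $d\geqslant3$, none of the $F_{d+1}$ axioms for a skew monad in
a $(d-1)$-category follows from the others.
\end{theorem}

\begin{proof}
Suppose that the axiom $w=(a_0,\dots,a_m)$ follows from the others. Then
its sides are joined by a sequence of \emph{steps}, each of which
replaces, within a composite, one side of another axiom $w'$ by its other
side. Give block $j$ of $w$ the colour $j$, so that the facets of $w$
become distinct. The sequence lifts to $\widetilde\M$, and each $w'$
acquires a colouring. If a step using $w'$ is applied to a cell $y$, then:
\begin{enumerate}[(A)]
\item each facet on the replaced side of $w'$ occurs in $y$;
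\item for each non-zero block $k$ of $w'$, the coloured word $w'-e_k$ lies
in the rim of $w$, or is a facet of a generator occurring in $y$.
\end{enumerate}
Here ``occurring in $y$'' refers to generators of dimension $d-1$.
For~(B), write $y=y_1\ast_{d-2}y_2\ast_{d-2}y_3$ in diagrammatic order,
with $y_2$ a whiskering of the replaced side. The rim of $w'$ occurs in
the target of $y_1$, and every generator there comes from the source of
$y$ or from the target of a generator in $y_1$.

We obtain a contradiction in each of five cases.

\smallskip\noindent\emph{Case 1: $w$ contains at most one $i$.}
If it contains none, let $f$ be any facet. Since $f$ has no repeated
colour, it arises only by deletion, from coloured words whose underlying
word is $w$. So no step affects $f$, which occurs on just one side of $w$.

If $w$ contains one $i$, let $f$ be the facet given by splitting. Any
other coloured word with facet $f$ is obtained by inserting a zero in $f$.
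All blocks of $f$ are zero and all colours occur, so the new zero is next
to a zero of the same colour, and $f$ occurs on both sides of that word.
Hence steps preserve the property of containing $f$, which only one side
of $w$ has.

\smallskip\noindent\emph{Case 2: $w$ has just one non-zero block $j$, and
$a_j\geqslant2$.}
Call a coloured word \emph{full} if all colours occur in it. A word with a
full facet is full. Exactly one side of $w$ has no full facet, and the
only full word in the rim is $w-e_j$. Starting from that side, consider
the first step which introduces a full generator. Its word $w'$ is full,
and the replaced side has no full facet. So $w'$ has no adjacent zeros of
the same colour; as $d>m$, it must have a non-zero block. By~(B), we have
$w'-e_k=w-e_j$ for every non-zero block $k$. Since $a_j\geqslant2$, block
$j$ of $w'$ is then non-zero, and taking $k=j$ gives $w'=w$.

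\smallskip\noindent\emph{Case 3: $w$ has at least two non-zero blocks, and
neither $w$ nor its reverse has the form $(1,a)$ or $(1,a,0)$.}
We prove the following stronger claim.
\begin{quote}
If $y$ is parallel to the sides of $w$, and all generators occurring in
$y$ are facets of $w$, then the only coloured axiom which can be applied
to $y$ is $w$ itself.
\end{quote}
Suppose that $w'\ne w$ can be applied. By~(B), each $w'-e_k$ is a facet of
a facet of $w$. Such a word is either some $w-e_j$, or is obtained by
operating on two different blocks, or by splitting one block into three.
In the last two cases some colour is missing or repeated, and the sequence
of colours determines the number of $i$'s of each colour.

Suppose that $w'$ has non-zero blocks $k$ and $l$ of different colours.
Then $w'-e_k$ and $w'-e_l$ have the same sequence of colours, but
different numbers of $i$'s in some colour. So they equal $w-e_{k'}$ and
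$w-e_{l'}$ for some $k'$ and $l'$. Now $w'-w=e_k-e_{k'}=e_l-e_{l'}$ with
$k\ne l$, which forces $w'=w$. We may therefore assume that all non-zero
blocks of $w'$ have one colour $q$. Choose a non-zero block $p\ne q$ of
$w$.

Suppose that the replaced side has a facet $f$. By~(A), this is a facet of
$w$ with no $i$ outside colour $q$. So $p$ and $q$ are the only non-zero
blocks of $w$, we have $a_p=1$, and $f$ is obtained by splitting block
$p$. In particular the replaced side has no facet other than $f$. As
$w'\ne w$, the word $w'$ is obtained by inserting a zero in $f$. If $k$ is
its non-zero block, then $w'-e_k$ has two more blocks than $w$ and repeats
the colour $p$, so it is obtained by splitting both $p$ and $q$. Hence the
inserted zero has colour $q$ and is adjacent to block $k$. But then the
splittings of block $k$ also lie on the replaced side, a contradiction.

Suppose instead that the replaced side has no facet. Then zero and
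non-zero blocks alternate in $w'$; let $k$ be a non-zero one. Two
operations cannot remove the colour $p$ from $w$, so it occurs in
$w'-e_k$, necessarily as a single zero. Hence $a_p=1$ and $w'-e_k=w-e_p$.
Thus $w'$ has no repeated colour, and so has only one non-zero block.
Being alternating, it has the form $(0,b)$, $(b,0)$ or $(0,b,0)$. This
makes $w$ one of the excluded words.

\smallskip\noindent\emph{Case 4: $w=(1,a)$ with $a\geqslant2$, or
$w=(1,a,0)$ with $a\geqslant1$, or the reverse of one of these.}
The argument is symmetric, so we treat the first two. Call a coloured word
\emph{marked} if it has a non-zero block of colour other than $1$. A word
with a marked facet is marked. The source of $w$ has marked facets, while
the only facet in the target is the splitting of block $0$, which is
unmarked. The only marked word in the rim is $w-e_1$.

Starting from the target, consider the first step which introduces a
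marked generator. Its word $w'$ is marked, and the replaced side has no
marked facet, so $w'$ has no adjacent zeros. As $d\geqslant6$, it contains
at least two $i$'s. So some $w'-e_k$ is marked, and by~(B) every marked
one equals $w-e_1$. Thus $w'=w-e_1+e_k$, with $k\ne1$. If $k=0$ and $a=1$,
then $w'=(2,0,0)$ has adjacent zeros. If $k=0$ and $a\geqslant2$, then
$w'-e_1$ is marked and differs from $w-e_1$. If $k=2$, the same is true of
$w'-e_0$.

\smallskip\noindent\emph{Case 5: $w=(1,1)=ici$.}
Here $d=5$ and there are two colours. We construct a functor from
$\widetilde\M$ to a $4$-category in which the coloured axiom $w$ fails,
and all others hold.

In the notation of Example~\ref{ex:low}, write $A$ for the copy of $c$
joining different colours, and $X,Y,Z$ for copies joining equal colours.
Ignoring the generators of a single colour, there are two generating
$2$-cells, $L=X(-)$ and $R=(-)X$, which we draw as wires. There are five
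generating $3$-cells, which we draw as vertices:
\begin{itemize}
\item two \emph{ends} $\lambda_A\colon L\to1$ and $\rho_A\colon1\to R$;
\item two \emph{forks} $\alpha_{Y,X,A}\colon L\to LL$ and
$\alpha_{A,X,Y}\colon RR\to R$, each with a stem and two branches $X,Y$;
\item a \emph{crossing} $\alpha_{X,A,Y}\colon RL\to LR$.
\end{itemize}
A \emph{state} of a string diagram in these vertices assigns $0$ or $1$ to
each wire, subject to two rules. At a fork, the stem has the same value as
the branch $Y$, and this is at least the value of $X$. At a crossing, let
$x,x'$ be the values of the incoming and outgoing $L$-wires, and $y',y$
those of the incoming and outgoing $R$-wires; we require
\[
x'\ne y'\ \text{ if }(x,y)=(1,1),\qquad (x',y')=(x,y)\ \text{ otherwise}.
\]
Given $x$ and $y$, each of $x'$ and $y'$ determines the other.

Let $\mathscr K$ be the free strict monoidal category on these wires and
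vertices. Make it a strict monoidal $2$-category by taking as $2$-cells
the functions between sets of states which preserve the values on the
boundary. This is well defined: a morphism determines its graph up to
unique isomorphism, because every vertex is connected to the boundary. Our
$4$-category has the two colours as objects, trivial endomorphisms, and
the delooping of $\mathscr K$ as its only other non-empty hom. Generators
of a single colour go to identities.

There are ten two-coloured generating $4$-cells. They are the following
five and their mirror images, under a symmetry which preserves the rules
for states. For each, we must turn a state of the source into a state of
the target with the same boundary values.
\begin{itemize}
\item The pentagon at $A,X,Y,Z$. The source requires
$X\leqslant Y\leqslant Z$, and the target only $X,Y\leqslant Z$; in both,
the output has the value of $Z$.
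\item The cell $cic$ at $A,Y$. This removes a fork whose branch $X$ has an
end; its other two wires have equal values.
\item The cell $icc$ at $A,X$. This creates a fork whose branch $Y$ has an
end; give all three wires the existing value.
\item The cell $icc$ at $X,A$. This moves the end of an $R$-wire across an
$L$-wire; we have $x'=x$, and there is a unique choice of $y'$.
\item The pentagon at $Z,A,X,Y$. In the source, the $L$-wire takes values
$x,x'',x'$ as it crosses first $X$ and then $Y$. These have incoming
values $y'_1,y'_2$ and outgoing values $y_1\leqslant y_2$. The target
requires $y'_1\leqslant y'_2$, and that $x,x',y'_2,y_2$ obey the crossing
rule. If $x''=x$, the latter is given; and $y'_1=1$ forces $x=0$ and
$y_1=1$, whence $y'_2=y_2=1$. If $x''\ne x$, then $x=y_1=y_2=1$ and
$x''=0$, so $x'=0$ and $y'_2=1$, and both requirements hold.
\end{itemize}
This defines the functor.

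The sides of a two-coloured axiom become functions into the set of states
of its $3$-target. By Lemma~\ref{lem:clean}, that diagram comes from the
clean sets $\{0,j,j+1,5\}$. It is thus a composite of instances of
$\alpha$, preceded by $\rho$ if the first block is non-zero and followed
by $\lambda$ if the last block is non-zero, all applied at the outermost
tensor product. So its internal wires lie on a single strand, which runs
through $R$-forks, then at most one crossing, then $L$-forks. At each fork
it uses the stem and the branch $Y$, so its value is constant, except that
it passes from $y'$ to $x'$ at the crossing. If either extremity of the
strand lies on the boundary, a state is therefore determined by its
boundary values, and the axiom holds.

Otherwise the first and last blocks are both non-zero, and the axiom is
$ici$. Its $3$-source is $\rho_A\lambda_A$, and its sides move the end
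$\rho$ across the $L$-wire and the end $\lambda$ across the $R$-wire.
Applied to the state $x=y=1$, they give $(x',y')=(1,0)$ and $(0,1)$
respectively. So this axiom fails.
\end{proof}

The counterexamples can be realised as structures on $n$-categories.

\begin{corollary}\label{cor:models}
For each $n\geqslant0$, and each of the $F_{n+4}$ axioms for a
skew-monoidal $n$-category, there is a strict $n$-category which carries
all the data and satisfies every axiom except that one.
\end{corollary}

\begin{proof}
Take $d=n+3$. Every word of positive dimension has $1$-target $c$, so the
data and the remaining axioms present a non-symmetric operad $P$ in strict
$n$-categories. The free strict monoidal $(n+1)$-category on $P$ has
$P(m)$ as its hom from $c^m$ to $c$. As this construction is a left
adjoint, induction over the presentation identifies its delooping with the
quotient of $\M_{d-1}$ by the remaining axioms. So by
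Theorem~\ref{thm:indep} the chosen axiom fails in $P$, and hence in its
free algebra $\coprod_mP(m)$ on one generator.
\end{proof}

Finally, Case~3 also restricts axiomatisations unrelated to ours.

\begin{corollary}\label{cor:bound}
Any set of equations between parallel $(d-1)$-cells of $\M_{d-1}$ which is
equivalent to the skew monad axioms has at least
$F_{d+1}-\lfloor d^2/4\rfloor-3$ members.
\end{corollary}

\begin{proof}
One word of dimension $d$ has no non-zero block, $\lfloor d^2/4\rfloor$
have exactly one, and at most two more are excluded from Case~3. It thus
suffices to find a different equation for each word $w$ in that case.

By the claim proved there, a cell equivalent to a side of $w$ can be
reached from it using only the axiom $w$. So the counts of generators in
any two such cells, regarded as elements of $W$, differ by a multiple of
$\partial w$. The terms of $\partial w$ with the most letters are the
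distinct words obtained by changing one $i$ to $c$; in particular,
$\partial w\ne0$. A derivation of the axiom $w$ must therefore use an
equation whose two counts differ by a non-zero multiple of $\partial w$.
Since $w$ has at least two $i$'s, those longest terms determine $w$: it
has an $i$ wherever one of them does. So distinct words require distinct
equations.
\end{proof}

\end{document}
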